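\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\lk}{\underline{k}}
\newcommand{\uk}{\overline{k}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{GDoF of the Many-to-One Channel with Imprecise CSIT:\\ Are Structured Codes Robust in Static Channels?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aligned Images bounds show that the generalized degrees of freedom (GDoF) gains of lattice alignment vanish when channel state information at the transmitters (CSIT) has finite precision. These bounds need a fresh channel perturbation in every channel use, so they do not cover the static channels for which lattice schemes were designed. Can structured codes exploit a channel that is uncertain but never changes? We answer this question for the many-to-one interference channel with any number of users and arbitrary link strengths. We find its GDoF region under finite precision CSIT, and its secure GDoF region for every CSIT precision from finite to perfect. Neither region depends on the coherence time, which may be the entire codeword. Under finite precision CSIT, alignment gains nothing. The converses rest on new sum-set inequalities that are proved without counting aligned images. Special cases include the secure $Z$ channel with static gains, and the secure $3$-to-$1$ channel, for which the published results were incomplete even in fast fading. For arbitrary $K$ user networks we obtain a necessary and sufficient condition for all users to achieve their interference-free GDoF.
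\end{abstract}

\section{Introduction}
Lattice codes let a receiver decode and remove a sum of interfering signals without decoding its terms. This increases the GDoF of the many-to-one interference channel \cite{BPT}, and it is the basis of structured jamming \cite{HeYener,XieUlukus}. It also relies on accurate CSIT. Chan and Jafar \cite{ChanJafar} asked how robust such gains are. They proved that on the $Z$ channel with confidential messages the gains are lost completely under finite precision CSIT. Their tools were the Aligned Images bounds and sum-set inequalities of Davoodi and Jafar \cite{AIS,Sumset}.

These tools assume that the channel gains of the $n$ channel uses have a bounded \emph{joint} density. The probability that two codewords align is then bounded by a product of $n$ small factors. If the gains stay fixed over the codeword, only one factor remains and the argument fails. This is a real gap, for two reasons. A static channel whose gains range over any finite set of generic values still admits large alignment gains \cite{GJW,MaddahAli}. Also, under finite precision CSIT, a longer coherence time strictly increases the DoF of some networks \cite{Coherence}. So the known converses leave open the case most favorable to structured codes: {\it are they robust when the channel is uncertain but static?}

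A direct extension of the known bounds meets a serious obstacle. For a static gain $g$, the most basic of them would say that $X+gY$ has at least the entropy of $Y$ at a given resolution, for arbitrarily dependent $X,Y\in\mathbb{R}^n$. Taking $Y$ as the direction and $X$ as the intercept of a line, this implies that Kakeya sets in $\mathbb{R}^{n+1}$ have full Minkowski dimension (cf.\ \cite{KatzTao}). A proof of the Kakeya conjecture in all dimensions was announced recently (see the account in \cite{Kulkarni}). However, a static channel needs error terms that are uniform in $n$, because $n\to\infty$ before the power $P\to\infty$. We know of no such estimate, and we use none.

The following example, essentially from \cite{BPT}, shows what we do instead. Receiver $0$ hears its own transmitter and two interferers, each with strength $2$. Each interferer reaches its own receiver with strength $1$, so only its upper level is useful. With perfect CSIT the interferers align their lattices in the upper level, User $0$ takes the lower level, and the GDoF tuple $(1,1,1)$ is achieved. Now suppose that an interfering gain is static and imprecisely known. Consider two of its possible values that differ by about $2^{-v}$. The two resulting outputs differ by a copy of the interfering codeword, shifted down by $v$ bits. They also have the same entropy on average. Submodularity then shows that whatever Receiver $0$ fails to resolve about that codeword appears as entropy $v$ bits lower in its output. This holds for every $v$, so unresolved interference occupies \emph{all} lower levels. We prove that the sum GDoF of this example drops from $3$ to $2$.

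The argument compares only two channel realizations at a time, and it works for every $n$. We develop it into a sum-set inequality for arbitrary coherence (Theorem \ref{thm:sumset}). This gives the GDoF region of the many-to-one channel under finite precision CSIT (Theorem \ref{thm:plain}) and its secure GDoF region at every CSIT precision (Theorem \ref{thm:secure}). The latter contains the $Z$ interference channel theorem of \cite{ChanJafar} as the case of one interferer, finite precision and unit coherence time. With two interferers it covers all regimes of the secure $3$-to-$1$ channel, which was only partly resolved in \cite{3to1}.

Several ideas are borrowed. Comparing two channel realizations is the classical compound channel argument \cite{WSK}, and it is also the elementary bound for the sum-difference problem \cite{KatzTao}. Submodularity across scales is used in subcritical projection and multislicing theorems \cite{BenardHe,BHZ}, and Lemma \ref{lem:trade} is an estimate of that kind, with constants independent of the dimension. The picture of stacking sections of the inputs into the output comes from \cite{Sumset,ChanJafar}. The achievable schemes combine standard elements from \cite{HK,BPT,HeYener,XieUlukus}.

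Section \ref{sec:model} gives the model and Section \ref{sec:results} the results. Sections \ref{sec:ach} and \ref{sec:conv} prove achievability and the converses. Section \ref{sec:concl} concludes and states what remains open.

\emph{Notation:} $[n]=\{1,\dots,n\}$, $(x)^+=\max\{x,0\}$, logarithms are binary, and $L=\frac12\log P$. For a set of real numbers, $|\cdot|$ is its length. Operations on length-$n$ sequences are componentwise. Constants in $O(\cdot)$ never depend on $n$, $P$ or the coherence pattern.

\section{System Model}\label{sec:model}
\subsection{The Gaussian Many-to-One Interference Channel}
There are $K+1$ users, indexed by $0,1,\dots,K$. In channel use $t\in[n]$,
\begin{align}
Y_0(t)&=\sum_{j=0}^K G_j(t)\sqrt{P^{\beta_j}}\,X_j(t)+Z_0(t),\\
Y_j(t)&=F_j(t)\sqrt{P^{\alpha_j}}\,X_j(t)+Z_j(t),\qquad j\in[K].
\end{align}
The strengths $\alpha_j,\beta_j\ge0$ are arbitrary, and we also write $\alpha_0=\beta_0$. All signals are real, and the noises are independent standard Gaussians. Transmitter $j$ encodes a uniform message $W_j$ for Receiver $j$, using private randomness, subject to $\frac1n\sum_t\E X_j(t)^2\le1$. The messages and private randomness of different transmitters are independent.

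\subsection{Coherence and CSIT Precision}
All gains have magnitudes in $[1/\Delta,\Delta]$. The collection $\cG$ of gains is known to the receivers, and is independent of the messages, private randomness and noises.

\begin{definition}[CSIT of precision $\pi\ge 0$]\label{def:csit}
For each $j$, the set $[n]$ is partitioned arbitrarily into coherence blocks, on each of which $G_j$ is constant. All nodes know the partitions, and deterministic estimates $\hat G_j(t)$ with magnitudes in $[1/\Delta,\Delta]$. The value of $G_j$ on any block
\begin{enumerate}
\item lies within $\Delta2^{-\pi L}$ of its estimate, and
\item has a density bounded by $f_{\max}2^{\pi L}$, conditioned on the gains of all other blocks and links.
\end{enumerate}
The constants $\Delta,f_{\max},\pi$ do not depend on $n$ or $P$.
\end{definition}

The case $\pi=0$ is \emph{finite precision CSIT}. With blocks of length one it includes the bounded density model of \cite{AIS,ChanJafar}. With a single block $[n]$ the channel is \emph{static}.

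\subsection{Achievable Rates and GDoF Regions}
A rate tuple is achievable if for every $\epsilon>0$ there is a code with $H(W_j)\ge nR_j$ whose error probabilities, averaged over the gains, are at most $\epsilon$. It is securely achievable if in addition
\begin{align}
I(W_1,\dots,W_K;Y_0\mid\cG)\le n\epsilon. \label{eq:secrecy}
\end{align}
The other receivers hear only their own transmitters, so no further secrecy constraint is needed. The GDoF region $\mathcal D$ is the closure of the set of limits $d_j=\lim_{P\to\infty}R_j(P)/L$ of achievable tuples. The secure GDoF region $\mathcal D_s$ is defined in the same way from securely achievable tuples.

\section{Results}\label{sec:results}
We measure power levels at Receiver $0$, where level $\ell$ means amplitude $2^{\ell L}$ and the noise is at level $0$. The levels of Transmitter $j\in[K]$ that are visible to its own receiver form the interval
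\begin{align}
I_j=(\beta_j-\alpha_j,\ \beta_j].
\end{align}

\begin{definition}[Profiles]
$\Sigma_\pi$ is the set of step functions $\sigma:\mathbb R\to[0,1]$, with finitely many steps, such that $\sigma=1$ on $(-\infty,0]$ and
\begin{align}
\sigma(\ell)\ge\sigma(w)\quad\text{whenever } w\ge\ell+\pi.
\end{align}
\end{definition}
One may think of $\sigma(\ell)$ as the fraction of time for which level $\ell$ holds signals that Receiver $0$ does not resolve. The profiles in $\Sigma_0$ are the non-increasing ones.

\subsection{GDoF with Finite Precision CSIT}
For $S\subseteq[K]$ let $b_S=\max_{j\in S\cup\{0\}}\beta_j$, and let $b=b_{[K]}$.

\begin{theorem}\label{thm:plain}
Let $\pi=0$. For every coherence pattern, $\mathcal D$ is the set of $d\in\mathbb R_+^{K+1}$ such that $d_j\le\alpha_j$ for all $j\in[K]$ and, for some $\sigma\in\Sigma_0$,
\begin{align}
d_0+\sum_{j\in S}\Big(d_j-\int_{I_j}\sigma\Big)\le\int_0^{b_S}(1-\sigma)\qquad\forall S\subseteq[K]. \label{eq:plain}
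\end{align}
It suffices to consider $\sigma$ whose jumps lie in $\cB=\{0,\alpha_0\}\cup\{\beta_j,(\beta_j-\alpha_j)^+:j\in[K]\}$, so $\mathcal D$ is given by a finite linear program. It is achieved with Gaussian codebooks.
\end{theorem}

\subsection{Secure GDoF with CSIT of Any Precision}
Let $\cU(\ell)=\{j\in[K]:\ell\in I_j\}$ and $\gamma=\max\{\alpha_0,\max_{j\in[K]}(\beta_j-\alpha_j)\}$. Levels up to $\gamma$ can be jammed without displacing any of $W_1,\dots,W_K$. Above $\gamma$, one user of $\cU(\ell)$ has to give up the level in order to jam it. Accordingly, define
\begin{align}
\rho_S(\ell)=\#\big(S\cap\cU(\ell)\big)-\mathbf 1\{\ell>\gamma\text{ and }\emptyset\ne\cU(\ell)\subseteq S\}.
\end{align}

\begin{theorem}\label{thm:secure}
For every $\pi\ge0$ and every coherence pattern, $\mathcal D_s$ is the closure of the set of $d\in\mathbb R_+^{K+1}$ such that, for some $\sigma\in\Sigma_\pi$,
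\begin{align}
d_0\le\int_0^{\alpha_0}(1-\sigma),\qquad\qquad\sum_{j\in S}d_j\le\int_{\mathbb R}\sigma\rho_S\quad\forall S\subseteq[K]. \label{eq:secure}
\end{align}
\end{theorem}

\subsection{How Robust are Structured Codes in Static Channels?}
\begin{enumerate}
\item Coherence has no GDoF value in either theorem. The converses hold at finite $P$ with an error of $O(L^{3/4})$ bits per channel use, uniformly in $n$ and in the coherence pattern. They also hold if the code only has to work on a set of gains of any fixed positive probability (Remark \ref{rem:outage}).

\item In the example of the introduction, $\alpha_0=\beta_1=\beta_2=2$ and $\alpha_1=\alpha_2=1$. For $S=\{1,2\}$, \eqref{eq:plain} reads $d_0+d_1+d_2\le2-\int_0^1\sigma+\int_1^2\sigma\le2$. The lattice gain is lost entirely.

\item Theorem \ref{thm:secure} says how much CSIT structured jamming needs. An aligned signal at level $w$ blocks its own level and every level below $w-\pi$. It spares only the $\pi$ levels in between. For the $Z$ channel this gives the following.

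\begin{corollary}\label{cor:Z}
Let $K=1$ and $(\alpha_0,\beta_1,\alpha_1)=(\alpha,\beta,1)$, with $\beta>1$ and $\alpha>\beta-1$. Put $\ell_1=\beta-1$ and $\ell_2=\min\{\alpha,\beta\}$. For every coherence pattern the largest secure $d_1$ is $d_1^*=\ell_2-\ell_1$, and the largest $d_0$ compatible with it is
\begin{align}
\alpha-d_1^*-\min\{\ell_1,(\ell_2-\pi)^+\}.
\end{align}
For $\pi=0$, $\mathcal D_s=\{d\in\mathbb R_+^2:d_1\le d_1^*,\ d_0+\ell_2d_1/d_1^*\le\alpha\}$.
\end{corollary}
The last statement is Regimes 1 and 2 of \cite[Theorem 1]{ChanJafar}, now for static channels. At the corner point, lattices gain nothing until $\pi$ exceeds $d_1^*$, and they reach their perfect CSIT performance at $\pi=\ell_2$.

\item Theorem \ref{thm:plain} gives an outer bound at each receiver of an arbitrary network, and this bound is sometimes tight.

\begin{corollary}\label{cor:general}
Consider a $K$ user interference channel without secrecy constraints, with strength $\alpha_{kj}$ from Transmitter $j$ to Receiver $k$ and $\alpha_{kk}>0$. Let all gains satisfy Definition \ref{def:csit} with $\pi=0$ and any coherence pattern.
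\begin{enumerate}
\item The tuple $(\alpha_{11},\dots,\alpha_{KK})$ is achievable if and only if
\begin{align}
\sum_{j=1}^K\big|(\alpha_{kj}-\alpha_{jj},\alpha_{kj}]\cap(0,u]\big|\le u\qquad\forall k\in[K],\ u>0. \label{eq:hall}
\end{align}
\item If $K\ge2$, $\alpha_{kk}=1$ and $\alpha_{kj}=\alpha\ge K-1$ for $j\ne k$, the sum GDoF is $\min\{K,\alpha\}$.
\end{enumerate}
\end{corollary}
The value in (b) was known for unit coherence time \cite{SymIC}. In contrast, with known and equal cross gains, lattices achieve sum GDoF $K$ for all $\alpha\ge2$ \cite{JafarVishwanath}. Both corollaries are proved in Appendix \ref{app:cor}.
\end{enumerate}

\section{Proof of Theorems \ref{thm:plain} and \ref{thm:secure}: Achievability}\label{sec:ach}
The following standard estimate is used here and in the converse.

\begin{lemma}[Bounded distortion]\label{lem:dist}
Let $A\in\mathbb Z^n$ be random and let $\hat A\in\mathbb R^n$ be a function of $B$. Then
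\[
H(A\mid B)\le2n+2\sum_t\E\log\big(2+|A(t)-\hat A(t)|\big).
\]
In particular, $H(A\mid B)=O(n)$ if $\frac1n\sum_t\E|A(t)-\hat A(t)|=O(1)$.
\end{lemma}
\begin{proof}
Bound the entropy of $A(t)-\lfloor\hat A(t)\rfloor$ by its cross entropy with the distribution proportional to $(1+|k|)^{-2}$ on $\mathbb Z$, whose normalizing sum is less than $4$. The last claim follows from Jensen's inequality.
\end{proof}

Both schemes use random codebooks with independent symbols. For each fixed gain sequence the channel is memoryless, and the information densities have variances bounded uniformly in the gains. We will bound the mutual informations for \emph{every} value of the gains. By Chebyshev's inequality, the usual random coding error bounds \cite{ElGamalKim} then tend to zero uniformly over gain sequences. Thus the coherence pattern plays no role. In both schemes we may assume that $\sigma=0$ above $b$.

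\subsection{The Scheme for Theorem \ref{thm:plain}}
Choose levels $u(t)\in[0,b]$ so that, for almost every $\ell>0$, the fraction of channel uses with $u(t)\ge\ell$ tends to $\sigma(\ell)$. We use Han--Kobayashi coding \cite{HK} across all channel uses. Transmitter $0$ sends a Gaussian codeword of power $\frac12$. Transmitter $j\in[K]$ sends the sum of two Gaussian codewords:
\begin{itemize}
\item a common codeword of power $\frac13$, carrying $d_j^c=(d_j-\int_{I_j}\sigma)^+$ GDoF;
\item a private codeword of power $\frac13\min\{1,P^{u(t)-\beta_j}\}$, carrying $d_j-d_j^c$ GDoF.
\end{itemize}
Receiver $j$ decodes both. Its private codeword supports $|I_j\cap(-\infty,u(t)]|$ GDoF in channel use $t$, which averages to $\int_{I_j}\sigma$. Its other two constraints follow from $d_j\le\alpha_j$.

Receiver $0$ treats the private codewords, of total power $O(P^{u(t)})$, as noise. It decodes $W_0$ jointly with the common codewords, without requiring the latter to be unique. This succeeds if, for every $S$, the sum $d_0+\sum_{j\in S}d_j^c$ is below the time average of $(b_S-u(t))^+$, which is $\int_0^{b_S}(1-\sigma)$. Up to an arbitrarily small reduction of the rates, this follows from \eqref{eq:plain} applied to $\{j\in S:d_j^c>0\}$.

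\subsection{The Scheme for Theorem \ref{thm:secure}}
\emph{Reduction to one set of levels.} The function $S\mapsto\rho_S(\ell)$ is a matroid rank function, so $r(S)=\int\sigma\rho_S$ is monotone and submodular. By Edmonds' theorem \cite{Edmonds}, every $(d_1,\dots,d_K)$ satisfying \eqref{eq:secure} is dominated by a convex combination of greedy vectors. A greedy vector is determined by an ordering of $[K]$. Its $j$th entry is the integral of $\sigma$ over $I_j$, excluding the levels $\ell>\gamma$ at which $j$ is the last member of $\cU(\ell)$.

On $(0,\infty)$, $\sigma$ is the average over $\tau\in[0,1)$ of the indicators of the finitely many sets $\{\ell>0:\sigma(\ell)>\tau\}$. By time-sharing, it suffices to treat one ordering and one such set $A$. Put $u=(\sup A-\pi)^+$, with $u=0$ if $A$ is empty. Since $\sigma\in\Sigma_\pi$, up to endpoints,
\begin{align}
(0,u]\subseteq A\subseteq(0,u+\pi]. \label{eq:A}
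\end{align}

\emph{Signals.} Cut the level axis into finitely many layers at $0,u,\gamma,\alpha_0$ and the endpoints of $A$ and of all $I_j$. A \emph{digit} on the layer $(p,q]$ is $2^{pL}$ times a uniform element of $\{0,\dots,\lfloor2^{(q-p)L}/\Gamma\rfloor-1\}$, where $\Gamma$ is a large constant. Its entropy is $(q-p)L-O(1)$. Digits are assigned as follows.
\begin{itemize}
\item Each layer in $A$ has one jammer, which sends a fresh random digit in every channel use. The jammer is Transmitter $0$ in $(0,\alpha_0]$, a transmitter with $\beta_j-\alpha_j=\gamma$ in $(\alpha_0,\gamma]$, and the last member of $\cU(\ell)$ above $\gamma$.
\item Transmitter $j\in[K]$ sends a message digit on each layer of $I_j\cap(A\cup(-\infty,0])$ that it does not jam.
\item Transmitter $0$ sends a message digit on each layer of $(0,\alpha_0]\setminus A$.
\end{itemize}
The input $X_j$ is the sum of the digits of Transmitter $j$, multiplied by $2^{-\beta_jL}/\hat G_j$. For large $\Gamma$ this meets the power constraint, and the following \emph{separation property} holds. Consider $\sum_Je_JT_J$ over the layers $J$, where $T_J$ is a sum of at most $K+1$ digits on $J$ and the $e_J$ are fixed with $|e_J|\in[\Delta^{-4},\Delta^4]$. If the highest layer on which two tuples $(T_J)$ differ is $(p,q]$, then their sums differ by at least $\frac12\Delta^{-4}2^{pL}$.

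\emph{Decoding.} After scaling, Receiver $j\in[K]$ sees the sum of its digits in $I_j$, with a disturbance of mean magnitude $O(2^{(\beta_j-\alpha_j)L})$. By separation and Lemma \ref{lem:dist}, these digits have conditional entropy $O(1)$.

Receiver $0$ multiplies its output by $\hat G_0/G_0$. The digits of Transmitter $j$ then have coefficient $e_j=G_j\hat G_0/(\hat G_jG_0)$, where $e_0=1$ and $|e_j-1|=O(2^{-\pi L})$. Let $T$ be the unweighted sum of all digits above level $u$. By \eqref{eq:A}, the scaled output is
\begin{align}
T+E+\tilde Z,\qquad|E|=O(2^{uL}), \label{eq:TE}
\end{align}
where $\tilde Z$ is Gaussian with standard deviation in $[\Delta^{-2},\Delta^2]$. By separation and Lemma \ref{lem:dist}, $T$ has conditional entropy $O(1)$. Moreover, $T$ determines the message digits of Transmitter $0$, because they occupy their layers alone. So for every value of the gains, each user's message digits carry the required mutual information, up to $O(1)$ bits.

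\emph{Leakage.} Fix the gains, and let $v=(v_0,\dots,v_K)$ be the message digits. Given $v_0$, the sum $T$ has $O(2^{(|A|-u)L})$ possible values. Hence $T+E$ lies in a union of $O(2^{|A|L})$ unit intervals that does not depend on $v_1,\dots,v_K$. Given $v$, separation of the jamming digits shows that $T+E$ falls in any unit interval with probability $O(2^{-|A|L})$. Let $\phi$ be the density of $\tilde Z$. The density of \eqref{eq:TE} therefore satisfies
\begin{align}
p(y\mid v)\le O(2^{-|A|L})\sum_{\text{intervals }J}\ \sup_{x\in J}\phi(y-x)\le2^\lambda q(y\mid v_0), \label{eq:leak}
\end{align}
for a probability density $q$ and a constant $\lambda=O(1)$.

\emph{Coding.} Each user encodes a uniform index $\tilde W_j$ of $r_j$ bits into its message digits. By the decoding step, $r_j/n=d_jL-O(1)$ is reliably achievable. Put $W_0=\tilde W_0$. For $j\in[K]$ with $d_j>0$, let $W_j$ be the image of $\tilde W_j$ under a random binary linear surjection onto $\lfloor r_j-n(\lambda+1)\rfloor$ bits. Given $W_j$, the transmitter chooses $\tilde W_j$ uniformly from its preimage.

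By \eqref{eq:leak}, for all codebooks and gains, $\tilde W_j$ can be guessed from $O_j=(Y_0,(\tilde W_i)_{i\ne j})$ with probability at most $2^{n\lambda-r_j}$. The leftover hash lemma \cite{DORS} states that if a variable can be guessed from side information with probability at most $2^{-r}$, then a $2$-universal hash of it to $r'$ bits is, on average, within total variation $\frac12 2^{(r'-r)/2}$ of being uniform and independent of the side information. Here this distance is at most $2^{-n/2}$. Since $W_j$ has $O(nL)$ bits, the ensemble average of $I(W_j;O_j\mid\cG)$ tends to zero. Finally,
\[
I(W_1,\dots,W_K;Y_0\mid\cG)\le\sum_{j\in[K]}I(W_j;O_j\mid\cG).
\]
So some choice of codebooks and linear maps is both reliable and secure. \hfill$\square$

\section{Proof of Theorems \ref{thm:plain} and \ref{thm:secure}: Converse}\label{sec:conv}
\subsection{Preliminaries}
Define the scaled inputs and the noiseless output of Receiver $0$ by
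\begin{align}
\oX_j=2^{\beta_jL}X_j,\qquad\oY=\sum_{j=0}^KG_j\oX_j.
\end{align}
For a real sequence $U$ of length $n$ and an integer $s$, let $[U]_s=\lfloor2^{-s}U\rfloor$. Then $[U]_{s+1}$ is a function of $[U]_s$, and $H([U]_s\mid[U]_{s+1})\le n$. All quantized signals have finite entropy, by the power constraint and Lemma \ref{lem:dist}.

Put $m=\lceil L^{1/4}\rceil$, $h=m^3$ and $N=\lceil bL/h\rceil$. Both $h$ and $Nm^2$ are $O(L^{3/4})$. We divide the signals into \emph{cells} of $h$ bits. For an integer $k$, write $U^{(k)}=[U]_{kh}$, and define the input and output cells of level $k$ by
\begin{align}
D_{j,k}=\oX_j^{(k-1)}\bmod2^h,\qquad A_k=\oY^{(k-1)}\bmod2^h.
\end{align}
Each cell has entropy at most $nh$. The pair $(\oX_j^{(k)},D_{j,k})$ is equivalent to $\oX_j^{(k-1)}$, and likewise for $\oY$. Lemma \ref{lem:dist} gives two facts.
\begin{itemize}
\item[(F1)] If $kh\ge\beta_jL$, then $H(\oX_j^{(k)})=O(n)$.
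\item[(F2)] Each of $\oY^{(k)},\oX_0^{(k)},\dots,\oX_K^{(k)}$ has entropy $O(n)$ given the others and $\cG$.
\end{itemize}
We write $H_*$ and $I_*$ for quantities conditioned on $(W_0,\cG)$. The inputs are independent under this conditioning. Define
\begin{align}
a_k=H_*(A_k\mid\oY^{(k)}),\qquad x_{j,k}=H_*(D_{j,k}\mid\oX_j^{(k)}).
\end{align}

\subsection{Useful Lemmas}
Fix a transmitter $j$ and a random variable $V$ such that $(V,\oX_0,\dots,\oX_K)$ is independent of $\cG$. For integers $s,w$, define
\begin{align}
B(s,w)=H\big([\oY]_s,[\oX_j]_w\mid V,\cG\big).
\end{align}
The first lemma is the only place in the converse where channel uncertainty is used.

\begin{lemma}[Two realizations]\label{lem:two}
If $w-s\ge\pi L$, then
\begin{align}
2B(s,w+m)\ge B(s,w)+B(s+m,w+m)-O(n).
\end{align}
\end{lemma}
\begin{proof}
Let $v=w-s$ and $Q=\lfloor2^vG_j\rfloor$. Let $G_j'$ be a conditionally independent copy of the sequence $G_j$, given $Q$ and the gains of all other links, drawn independently of $V$ and the inputs. Replacing $G_j$ by $G_j'$ preserves the law of $\cG$, and $|G_j'(t)-G_j(t)|<2^{-v}$ for all $t$.

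We first show that this difference is rarely much smaller. Fix a coherence block, and let $g,g',q$ be the values of $G_j,G_j',Q$ on it. Condition on the other links and on the values of $Q$ in the other blocks. By Definition \ref{def:csit}, $g$ has a density bounded by $f=f_{\max}2^{\pi L}$. Since $v\ge\pi L$, the variable $q$ takes at most $(2\Delta+2)2^{v-\pi L}$ values. Given a value of probability $p_q$, the gains $g$ and $g'$ are independent with densities bounded by $f/p_q$. Therefore
\begin{align}
\Pr\big(|g'-g|\le z2^{-v}\big)\le\sum_qp_q\,\frac f{p_q}\,2z2^{-v}\le(4\Delta+4)f_{\max}\,z. \label{eq:close}
\end{align}
It follows that $\E\log(3+2^{-v}/|G_j'(t)-G_j(t)|)=O(1)$ for every $t$.

Now condition all entropies on $(V,\cG,G_j')$. Put $\oY'=\oY+(G_j'-G_j)\oX_j$, and
\[
U=([\oY]_s,[\oX_j]_{w+m}),\qquad U'=([\oY']_s,[\oX_j]_{w+m}),\qquad T=([\oY]_{s+m},[\oX_j]_{w+m}).
\]
Then $H(U)=H(U')=B(s,w+m)$ and $H(T)=B(s+m,w+m)$.

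From $(U,U')$ we can estimate $2^{-w}\oX_j$ by $2^{-v}([\oY']_s-[\oY]_s)/(G_j'-G_j)$. The error is at most $2^{-v}/|G_j'-G_j|$. By Lemma \ref{lem:dist} and \eqref{eq:close},
\begin{align}
H(U,U')\ge B(s,w)-O(n). \label{eq:join}
\end{align}
From $U'$ we can estimate $\oY=\oY'-(G_j'-G_j)\oX_j$ with error at most $2^s+2^{-v}2^{w+m}\le2\cdot2^{s+m}$. Hence $H(T\mid U')=O(n)$. Since $T$ is a function of $U$,
\begin{align}
H(U,U')\le H(U)+H(U'\mid T)\le H(U)+H(U')-H(T)+O(n). \label{eq:meet}
\end{align}
Combining \eqref{eq:join} and \eqref{eq:meet} proves the lemma.
\end{proof}

\begin{remark}\label{rem:outage}
Suppose the law of $\cG$ is conditioned on an event of probability $p>0$. In the derivation of \eqref{eq:close}, the density bound $f$ is divided by the conditional probability of this event. Averaging under the new law gives \eqref{eq:close} with an extra factor $1/p$. So the converse is unchanged when outages of any fixed probability less than one are allowed.
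\end{remark}

Iterating Lemma \ref{lem:two} shows that one cell of output resolution is worth at least one cell of input resolution.

\begin{lemma}[Trading resolution]\label{lem:trade}
If $w-s\ge\pi L+2h$, then $B(s,w)\ge B(s+h,w-h)-O(nm^2)$.
\end{lemma}
\begin{proof}
Whenever $w'-s'\ge\pi L+m$, Lemma \ref{lem:two} gives
\[
B(s',w')\ge\tfrac12B(s'+m,w')+\tfrac12B(s',w'-m)-O(n).
\]
Iterate this $2m^2$ times, starting from $(s,w)$. Each step decreases $w'-s'$ by $m$, so every step is valid. Let $\xi$ be binomial with parameters $(2m^2,\frac12)$, and let $\zeta=m(\xi-m^2)$. We obtain
\[
B(s,w)\ge\E\,B(s+h+\zeta,\,w-h+\zeta)-O(nm^2).
\]
Changing either argument of $B$ by one changes its value by at most $n$. Since $\E|\zeta|\le m^2$, the claim follows.
\end{proof}

\begin{lemma}[An unresolved cell fills lower cells]\label{lem:fill}
Suppose that $k'=k$ or $k'\ge k+1+\pi L/h$. Let $V$ be a function of $\oX_j^{(k')}$ and $(\oX_i)_{i\ne j}$ that determines $\oX_j^{(k')}$. Then
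\begin{align}
H_*(A_k\mid\oY^{(k)},V)\ge H_*(D_{j,k'}\mid\oY^{(k)},V)-O(nm^2).
\end{align}
\end{lemma}
\begin{proof}
If $k'>k$, apply Lemma \ref{lem:trade} with $s=(k-1)h$ and $w=k'h$, conditioning on $(V,W_0)$. It gives $H_*(\oY^{(k-1)}\mid V)\ge H_*(\oY^{(k)},D_{j,k'}\mid V)-O(nm^2)$. Subtract $H_*(\oY^{(k)}\mid V)$ from both sides.

If $k'=k$, let $\Omega=(\oX_j^{(k)},(\oX_i)_{i\ne j})$, which determines $V$. Then
\begin{align*}
H_*(A_k\mid\oY^{(k)},V)&\ge H_*(\oY^{(k-1)}\mid\Omega)-H_*(\oY^{(k)}\mid\Omega)\\
&\ge H_*(\oX_j^{(k-1)}\mid\Omega)-O(n)\ =\ x_{j,k}-O(n).
\end{align*}
The second line uses (F2) at levels $k-1$ and $k$, and then independence of the inputs. Finally, $x_{j,k}\ge H_*(D_{j,k}\mid\oY^{(k)},V)$ because $V$ determines $\oX_j^{(k)}$.
\end{proof}

The next lemma relates the cells to the rates. Let $\lk_j=\lfloor(\beta_j-\alpha_j)L/h\rfloor$ and $\uk_j=\lceil\beta_jL/h\rceil$. From now on we fix a code with $\epsilon\le\min\{\frac12,\frac1L\}$. The single-user bounds give $H(W_j)=O(nL)$, so Fano's inequality gives $H(W_j\mid Y_j,\cG)=O(n)$.

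\begin{lemma}\label{lem:rates}
For every integer $\kappa$ with $\alpha_0L/h\le\kappa\le N$, and every $j\in[K]$,
\begin{align}
nR_0&\le\sum_{k=1}^\kappa(nh-a_k)+O(n), \label{eq:R0}\\
H_*(W_j\mid\oX_j^{(\lk_j)})&=O(n), \label{eq:Wj}\\
nR_j&\le\sum_{\lk_j<k\le\uk_j}x_{j,k}+O(n). \label{eq:Rj}
\end{align}
\end{lemma}
\begin{proof}
Given $\oY^{(0)}$, the output $Y_0$ is a known sequence plus a signal of amplitude at most one plus noise. So $I(W_0;Y_0\mid\oY^{(0)},\cG)=O(n)$, and
\[
nR_0\le I(W_0;\oY^{(\kappa)}\mid\cG)+I(W_0;A_1,\dots,A_\kappa\mid\oY^{(\kappa)},\cG)+O(n).
\]
By independence, the first term is at most $H(\oY^{(\kappa)}\mid\oX_1,\dots,\oX_K,\cG)$, which is $O(n)$ by (F1) and (F2). The second term is at most $n\kappa h-\sum_{k=1}^\kappa a_k$. This proves \eqref{eq:R0}.

Similarly, given $\oX_j^{(\lk_j)}$, the unknown part of the signal at Receiver $j$ has amplitude at most $\Delta$. So $I(W_j;Y_j\mid\oX_j^{(\lk_j)},\cG)=O(n)$, and Fano's inequality gives \eqref{eq:Wj}. It follows that $nR_j\le H_*(\oX_j^{(\lk_j)})+O(n)$. The chain rule and (F1) give \eqref{eq:Rj}.
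\end{proof}

\subsection{A Sum-set Inequality for Arbitrary Coherence}
\begin{theorem}\label{thm:sumset}
Let $\pi=0$. Let $1\ge M_1\ge\dots\ge M_N\ge0$, let $\theta_{j,k}\in[0,M_k]$ for $0\le j\le K$ and $k\in[N]$, and put $\Theta_k=\sum_j\theta_{j,k}$. Then
\begin{align}
\sum_{j,k}\theta_{j,k}x_{j,k}\le\sum_{k=1}^NM_ka_k+nh\max_{0\le u\le N}\sum_{k=1}^u(\Theta_k-M_k)+O(nL^{3/4}). \label{eq:sumset}
\end{align}
\end{theorem}

For example, take $M_k=1$ and $\theta_{j,k}\in\{0,1\}$. The maximum is zero exactly when the selected input cells can be stacked in the output without raising any of them. The output then has at least their total entropy, where each cell is conditioned on the higher part of its own input.

\begin{proof}
Order the cells $c=(j,k)$ by decreasing level $k$, breaking ties by $j$. Write $c\prec c'$ if $c$ comes first. Let $V_c$ consist of $\oX_0^{(N)},\dots,\oX_K^{(N)}$ and all cells that precede $c$. Let $\cC_k$ be the set of cells of level at least $k$. Define
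\[
f_k(c)=H_*(D_c\mid\oY^{(k)},V_c),\qquad s_k(c)=f_k(c)-f_{k-1}(c)=I_*(D_c;A_k\mid\oY^{(k)},V_c)\ge0.
\]
We need three facts:
\begin{align}
f_k(c)&\ge x_c-O(n)&&\text{if $c$ has level $k$}, \label{eq:f1}\\
\sum_{c\in\cC_k}s_k(c)&\le a_k, \label{eq:f2}\\
f_k(c)&\le\sum_{c'\in\cC_k,\ c'\succeq c}s_k(c')+O(nm^2)&&\text{if }c\in\cC_k. \label{eq:f3}
\end{align}
For \eqref{eq:f1}, independence gives $H_*(D_c\mid V_c)=x_c$, and (F2) gives $H_*(\oY^{(k)}\mid V_c)=O(n)$. Inequality \eqref{eq:f2} is the chain rule. By the chain rule and (F2) at level $k-1$, the sum in \eqref{eq:f3} is at least $H_*(A_k\mid\oY^{(k)},V_c)-O(n)$. Lemma \ref{lem:fill} then gives \eqref{eq:f3}. It applies to every $c\in\cC_k$ because $\pi=0$.

We now pass the weights through a queue, for $k=N,N-1,\dots,1$. At step $k$ the cells of level $k$ arrive with their weights. Then a total weight of up to $M_k$ is removed, starting from the last cell. Formally, for $c\in\cC_k$,
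\begin{align*}
\omega_k(c)&=\begin{cases}\theta_c&\text{if $c$ has level $k$},\\ \omega_{k+1}(c)-\delta_{k+1}(c)&\text{otherwise},\end{cases}\\
\delta_k(c)&=\min\Big\{\omega_k(c),\Big(M_k-\sum_{c'\succ c}\omega_k(c')\Big)^+\Big\}.
\end{align*}
Here and in the next two displays, all sums are over $\cC_k$. By monotonicity of $M$, we have $\omega_k(c)\le\theta_c\le M_k$. Therefore $\sum_{c'\succeq c}\delta_k(c')=\min\{M_k,\sum_{c'\succeq c}\omega_k(c')\}\ge\omega_k(c)$. Since the total removed weight is at most $M_k$,
\begin{align}
\omega_k(c)+\sum_{c'\prec c}\delta_k(c')\le M_k. \label{eq:queue}
\end{align}
Using \eqref{eq:f3}, and then \eqref{eq:queue} and \eqref{eq:f2}, we get
\begin{align*}
\sum_c\big[\omega_k(c)f_k(c)-(\omega_k(c)-\delta_k(c))f_{k-1}(c)\big]
&=\sum_c\delta_k(c)f_k(c)+\sum_c(\omega_k(c)-\delta_k(c))s_k(c)\\
&\le\sum_cs_k(c)\Big[\omega_k(c)+\sum_{c'\prec c}\delta_k(c')\Big]+O(nm^2)\\
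&\le M_ka_k+O(nm^2).
\end{align*}
Sum over $k\in[N]$. The left side telescopes. By \eqref{eq:f1} and $f_0(c)\le nh$,
\[
\sum_c\theta_cx_c\le\sum_{k=1}^NM_ka_k+nh\,q_0+O(nNm^2),
\]
where $q_{k-1}$ is the total weight left after step $k$. This weight satisfies $q_N=0$ and $q_{k-1}=(q_k+\Theta_k-M_k)^+$. Unrolling the recursion gives $q_0=\max_{0\le u\le N}\sum_{k=1}^u(\Theta_k-M_k)$.
\end{proof}

\subsection{The Bounds of Theorem \ref{thm:plain}}
The bounds $d_j\le\alpha_j$ are single-user bounds. Let $\mu$ be any probability distribution on subsets $S\subseteq[K]$. Define
\[
\theta_j=\mu\{S:j\in S\},\qquad M_k=\mu\{S:\lceil b_SL/h\rceil\ge k\},\qquad\theta_{j,k}=\theta_j\mathbf 1\{\lk_j<k\le\uk_j\}
\]
for $j\in[K]$, and let $\theta_{0,k}=0$. If $j\in S$, then $\uk_j\le\lceil b_SL/h\rceil$, so $\theta_{j,k}\le M_k$.

Average \eqref{eq:R0} over $S$, with $\kappa=\lceil b_SL/h\rceil$, and add \eqref{eq:Rj} with weights $\theta_j$. Bound the cells of level $k\le0$ by $nh$, and apply Theorem \ref{thm:sumset} to the others. The terms $a_k$ cancel, which leaves
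\begin{align}
R_0+\sum_{j\in[K]}\theta_jR_j\le h\max_{0\le u\le N}\Big[\sum_{u<k\le N}M_k+\sum_{-\infty<k\le u}\ \sum_{j\in[K]}\theta_{j,k}\Big]+O(L^{3/4}).
\end{align}
Divide by $L$ and let $P\to\infty$. With $\psi_S(u)=(b_S-u)^++\sum_{j\in S}|I_j\cap(-\infty,u]|$, this gives
\begin{align}
\sum_S\mu(S)\Big(d_0+\sum_{j\in S}d_j\Big)\le\max_{u\ge0}\sum_S\mu(S)\psi_S(u). \label{eq:dual}
\end{align}
Each $\psi_S$ is linear between consecutive points of $\cB$ and constant beyond the last. So the maximum may be taken over the finite set $\cB$. Since \eqref{eq:dual} holds for every $\mu$, the minimax theorem gives a distribution $\nu$ on $\cB$ such that
\[
d_0+\sum_{j\in S}d_j\le\sum_{u\in\cB}\nu(u)\psi_S(u)\qquad\forall S\subseteq[K].
\]
This is \eqref{eq:plain} with $\sigma(\ell)=\nu\{u:u\ge\ell\}$. \hfill$\square$

\subsection{The Bounds of Theorem \ref{thm:secure}}
Here we construct the profile directly from the code. For $k\in[N]$, define
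\begin{align}
c_k=\max_{j\in[K]}H_*(D_{j,k}\mid\oX_j^{(k)},\oY^{(0)}),
\end{align}
the largest entropy that Receiver $0$ leaves unresolved in a cell of level $k$. Let $\eta=h/L$. Put $c(\ell)=c_k/(nh)$ for $\ell\in((k-1)\eta,k\eta]$, and $c(\ell)=0$ for $\ell>N\eta$. For $\ell>0$, define
\begin{align}
c^*(\ell)=\sup_{w\ge\ell}c(w),\qquad\sigma(\ell)=\max\{c(\ell),c^*(\ell+\pi)\},
\end{align}
and let $\sigma=1$ on $(-\infty,0]$. If $\ell>0$ and $w\ge\ell+\pi$, then $\sigma(w)\le c^*(w)\le\sigma(\ell)$. So $\sigma\in\Sigma_\pi$.

\emph{The bound on $R_0$.} Apply Lemma \ref{lem:fill} with $V=\oX_j^{(k')}$. Since conditioning reduces entropy, $a_k\ge c_{k'}-O(nm^2)$ whenever $k'=k$ or $k+1+\pi/\eta\le k'\le N$. Hence, for $\ell\in((k-1)\eta,k\eta]$,
\begin{align*}
\frac{a_k}{nh}&\ge\max\{c(\ell),c^*(\ell+\pi+2\eta)\}-O(1/m)\\
&\ge\sigma(\ell)-\big[c^*(\ell+\pi)-c^*(\ell+\pi+2\eta)\big]-O(1/m).
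\end{align*}
The function $c^*$ is non-increasing with values in $[0,1]$, so the term in brackets has integral at most $2\eta$ over $\ell>0$. Then \eqref{eq:R0}, with $\kappa=\lceil\alpha_0/\eta\rceil$, gives
\begin{align}
\frac{R_0}L\le\int_0^{\alpha_0}(1-\sigma)+O(L^{-1/4}). \label{eq:s0}
\end{align}

\emph{The bounds on the confidential rates.} By \eqref{eq:secrecy}, Fano's inequality and Lemma \ref{lem:dist},
\[
I(W_1,\dots,W_K;\oY^{(0)},W_0\mid\cG)\le n\epsilon+H(W_0\mid Y_0,\cG)+H(\oY^{(0)}\mid Y_0,\cG)=O(n).
\]
Together with \eqref{eq:Wj}, this gives, for every $S\subseteq[K]$,
\begin{align}
n\sum_{j\in S}R_j\le H_*\big((W_j)_{j\in S}\mid\oY^{(0)}\big)+O(n)\le H_*\big((\oX_j^{(\lk_j)})_{j\in S}\mid\oY^{(0)}\big)+O(n). \label{eq:fiber}
\end{align}
Expand the last entropy by the chain rule. Take first the parts $\oX_j^{(\uk_j)}$, which contribute $O(n)$ by (F1), and then the cells in decreasing order of level. The cells of level $k$ belong to the users in $S\cap\cU_k$, where $\cU_k=\{j\in[K]:\lk_j<k\le\uk_j\}$. Each contributes at most $c_k$ if $k\ge1$, and at most $nh$ if $k\le0$.

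One of these cells contributes only $O(n)$ when $(k-1)h\ge\gamma L$ and $\emptyset\ne\cU_k\subseteq S$. Indeed, in this case $k>\lk_i$ for all $i\in[K]$. So every transmitter $i\notin\cU_k$, including Transmitter $0$, has $\beta_iL\le(k-1)h$. When the chain rule reaches the last cell $(j,k)$ of this level, the conditioning determines $\oY^{(k-1)}$ and $\oX_i^{(k-1)}$ for all $i\in\cU_k\setminus\{j\}$. By (F1) and (F2), $\oX_j^{(k-1)}$ then has conditional entropy $O(n)$.

For all but $O(K)$ values of $k$, the number of remaining cells at level $k$ equals $\rho_S(\ell)$ throughout $((k-1)\eta,k\eta]$. Since $c\le\sigma$, \eqref{eq:fiber} gives
\begin{align}
\frac1L\sum_{j\in S}R_j\le\int_{\mathbb R}\sigma\rho_S+O(L^{-1/4}). \label{eq:sS}
\end{align}
The same $\sigma$ appears in \eqref{eq:s0} and in \eqref{eq:sS} for all $S$. So $(R_0,\dots,R_K)/L$ is within $O(L^{-1/4})$ of a point satisfying \eqref{eq:secure}. Letting $P\to\infty$ completes the proof. \hfill$\square$

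\section{Conclusion}\label{sec:concl}
On the many-to-one channel, the fragility of structured codes is not an artifact of fast fading. One unknown gain per link, fixed for all time, costs exactly as many GDoF as a new unknown gain in every channel use. With secrecy, the same holds at every CSIT precision, and alignment spares exactly the $\pi$ levels below the aligned signal.

Two questions are not settled here. Theorem \ref{thm:plain} is proved only for $\pi=0$, because inequality \eqref{eq:f3} needs uncertainty at every depth. Also, all our bounds concern one superposition at a time. They do not compare the superpositions seen by different receivers, and so they do not prove that the DoF of the fully connected static channel collapse to one. A Kakeya-type entropy inequality with errors uniform in the dimension is the natural tool for both questions.

\appendix
\section{Proofs of Corollaries \ref{cor:Z} and \ref{cor:general}}\label{app:cor}
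\subsection{Corollary \ref{cor:Z}}
Here $\gamma=\alpha$, and \eqref{eq:secure} reads $d_0\le\alpha-\int_0^\alpha\sigma$ and $d_1\le\int_{\ell_1}^{\ell_2}\sigma$. Hence $d_1\le d_1^*$.

If $\int_{\ell_1}^{\ell_2}\sigma\ge d_1^*-\varepsilon^2$ for a small $\varepsilon>0$, then $\sigma(w)\ge1-\varepsilon$ for some $w\in[\ell_2-\varepsilon,\ell_2]$. So $\sigma\ge1-\varepsilon$ on $(0,\ell_2-\varepsilon-\pi]$. Letting $\varepsilon\to0$ gives the stated bound on $d_0$. It is attained by the indicator of $(-\infty,(\ell_2-\pi)^+]\cup(\ell_1,\ell_2]$.

For $\pi=0$, monotonicity gives $\int_0^\alpha\sigma\ge(\ell_2/d_1^*)\int_{\ell_1}^{\ell_2}\sigma$. Equality holds when $\sigma$ is constant on $(0,\ell_2]$ and zero above.

\subsection{Corollary \ref{cor:general}}
Fix Receiver $k$, and give every other receiver the inputs that interfere with it. This produces a many-to-one channel in which User $k$ plays the role of User $0$. So \eqref{eq:plain} is necessary. We use the notation of Theorem \ref{thm:plain}, with $I_0=(0,\alpha_0]$.

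(a) The constraint for $S=\emptyset$, with $d_0=\alpha_0>0$, forces $\sigma=0$ on $(0,\infty)$. Then \eqref{eq:plain} becomes $\sum_{j\in S\cup\{0\}}|I_j\cap(0,\infty)|\le b_S$. Given $u>0$, let $S$ consist of the interferers for which $I_j$ meets $(0,u]$. One of the intervals indexed by $S\cup\{0\}$ covers $(u,b_S]$. Hence $\sum_j|I_j\cap(0,u]|\le b_S-(b_S-u)^+\le u$, which is \eqref{eq:hall}.

Conversely, let Transmitter $j$ cut its top $\alpha_{jj}$ levels into layers at the depths $\alpha_{kj}$, $k\in[K]$. On each layer it sends an independent Gaussian codeword, with power at the top of the layer and GDoF equal to its height. Each receiver jointly decodes all layers above its noise floor and treats the others as noise. By \eqref{eq:hall}, any set of these layers whose strongest member arrives at level $u$ carries at most $u$ GDoF. So all multiple access constraints hold.

(b) Let $S$ consist of all $K-1$ interferers. Since $\sigma$ is non-increasing and $\alpha\ge K-1$, \eqref{eq:plain} gives
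\[
\sum_kd_k\le\alpha-\int_0^\alpha\sigma+(K-1)\int_{\alpha-1}^\alpha\sigma\le\alpha.
\]
The single-user bounds give $\sum_kd_k\le K$. Each user achieves $\min\{1,\alpha/K\}$ with a Gaussian codebook when every receiver decodes all messages.

\begin{thebibliography}{99}\small
\bibitem{BPT} G. Bresler, A. Parekh, and D. Tse, ``The approximate capacity of the many-to-one and one-to-many Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.
\bibitem{HeYener} X. He and A. Yener, ``The Gaussian many-to-1 interference channel with confidential messages,'' arXiv:1005.0624, 2010.
\bibitem{XieUlukus} J. Xie and S. Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 6, 2014.
\bibitem{ChanJafar} Y.-C. Chan and S. A. Jafar, ``Secure GDoF of the $Z$-channel with finite precision CSIT: How robust are structured codes?'' arXiv:2011.12947, 2020.
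\bibitem{AIS} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 10, 2016.
\bibitem{Sumset} A. Gholami Davoodi and S. A. Jafar, ``Sum-set inequalities from aligned image sets: Instruments for robust GDoF bounds,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 10, 2020.
\bibitem{GJW} T. Gou, S. A. Jafar, and C. Wang, ``On the degrees of freedom of finite state compound wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 6, 2011.
\bibitem{MaddahAli} M. A. Maddah-Ali, ``On the degrees of freedom of the compound MISO broadcast channels with finite states,'' in \emph{Proc. IEEE ISIT}, 2010.
\bibitem{Coherence} A. Gholami Davoodi and S. A. Jafar, ``Network coherence time matters: Aligned image sets and the degrees of freedom of interference networks with finite precision CSIT and perfect CSIR,'' arXiv:1705.02775, 2017.
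\bibitem{KatzTao} N. H. Katz and T. Tao, ``Bounds on arithmetic projections, and applications to the Kakeya conjecture,'' \emph{Math. Res. Lett.}, vol. 6, 1999.
\bibitem{Kulkarni} N. Kulkarni, ``A Kakeya estimate for sticky sets using a planebrush,'' arXiv:2611.41538, 2026.
\bibitem{3to1} Y.-C. Chan and S. A. Jafar, ``Exploring aligned-images bounds: Robust secure GDoF of 3-to-1 interference channel,'' technical report, escholarship.org/uc/item/8nh0m0qm, 2020.
\bibitem{WSK} H. Weingarten, S. Shamai, and G. Kramer, ``On the compound MIMO broadcast channel,'' in \emph{Proc. Information Theory and Applications Workshop}, 2007.
\bibitem{BenardHe} T. B\'enard and W. He, ``Multislicing and effective equidistribution for random walks on some homogeneous spaces,'' preprint, 2024.
\bibitem{BHZ} T. B\'enard, W. He, and H. Zhang, ``Khintchine dichotomy and Schmidt estimates for self-similar measures on $\mathbb R^d$,'' arXiv:2508.09076, 2025.
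\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 1, 1981.
\bibitem{SymIC} A. Gholami Davoodi and S. A. Jafar, ``Generalized degrees of freedom of the symmetric $K$-user interference channel under finite precision CSIT,'' arXiv:1601.06463, 2016.
\bibitem{JafarVishwanath} S. A. Jafar and S. Vishwanath, ``Generalized degrees of freedom of the symmetric Gaussian $K$ user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 7, 2010.
\bibitem{ElGamalKim} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{Edmonds} J. Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.
\bibitem{DORS} Y. Dodis, R. Ostrovsky, L. Reyzin, and A. Smith, ``Fuzzy extractors: How to generate strong keys from biometrics and other noisy data,'' \emph{SIAM J. Comput.}, vol. 38, no. 1, 2008.
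\end{thebibliography}
\end{document}
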